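\documentclass[letterpaper,10pt]{scrartcl}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{S\arabic{lemma}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title{\LARGE Laws of colonization and retreat for widening vegetation bands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-40pt}

\begin{abstract}
\noindent Vegetation bands in heavily used parts of Somalia have widened because their upslope edges sped up while their downslope edges slowed down. A shift from trees to grasses has been proposed as the cause, on the evidence of simulations of the Klausmeier model. Here we derive the motion of both edges from that model. The derivation is rigorous in the limit of fast runoff. It allows irregular band spacing, and all seven parameters may change over time by arbitrary factors. Its key step is a proof that the colonization front is stable. We find that the colonization rate follows a cube-root law that does not involve mortality. The retreat rate responds to mortality alone until the band has left its original ground. In this limit, a shift toward grasses with higher mortality can widen a band but cannot produce the observed slowing of retreat, and grazing alone cannot produce the observed faster colonization. The laws also show how a band can widen while losing biomass, and when migration is slower on steeper slopes.
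\end{abstract}

On gentle dryland slopes, vegetation often grows in bands that intercept runoff and creep uphill~\cite{Valentin,Deblauwe}. Gowda, Iams and Silber~\cite{Gowda} followed nearly 3,500 bands in Somalia over six decades. In the four areas with the largest growth in human activity (SP1--SP4), the median width ratio exceeded 1.2 and reached 1.7, while band spacing barely changed. After 1967, colonization at the upslope edges became faster and retreat at the downslope edges became slower. The authors conjectured that woodcutting had shifted the vegetation toward grasses, and they obtained wider bands in simulations of the Klausmeier model~\cite{Klausmeier} with correspondingly altered parameters. Grazing has also been proposed as a cause~\cite{Siero}. Every parameter of the model affected the simulated width, so width alone cannot decide between such explanations. The two edge rates carry more information, but reading it requires a theory of bands whose edges move at different speeds.

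Rigorous work on this model has concentrated on traveling waves, whose edges move at the same speed. Following asymptotic studies by Sherratt~\cite{Sherratt10,Sherratt11}, Carter and Doelman~\cite{CD} constructed single stripes and periodic wave trains for fast runoff and constant parameters, and found their speed and amplitude. Theirs is the closest work to ours. Bastiaansen, Carter and Doelman~\cite{BCD} proved spectral stability of stripes after adding a carrying capacity, and left stability in the original model open. Traveling edges and pulses have also been constructed in several variants~\cite{Samuelson,CDIV,Consolo}. For time-dependent parameters, Bastiaansen and Doelman~\cite{BD} derived equations for the positions of narrow pulses in a model with water diffusion. Other modeling has addressed individual storms~\cite{Gandhi} and curved terrain~\cite{Roberts}. We know of no theorem that describes a band in the course of widening.

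In this study we solve the time-dependent problem for the original model in the fast-runoff limit. We prove that the colonization front is stable, use this to obtain the whole biomass profile under changing conditions, and compare the resulting edge laws with the observations of~\cite{Gowda}. The results are theorems about the model, and we report no new imagery or simulations. Complete proofs are in the Supplementary Information.

\section*{Results}

\subsection*{A stable colonization front}

The Klausmeier model for biomass $N$ and water $W$, with $X$ increasing uphill, is
\begin{equation}\label{model}
N_t=DN_{XX}-MN+JRWN^2,\qquad W_t=VW_X+A-LW-RWN^2 .
\end{equation}
The parameters are dispersal $D$, mortality $M$, yield $J$, transpiration $R$, runoff speed $V$, rainfall $A$ and evaporation $L$. As in~\cite{CD}, we let $V$ be large and take the band spacing proportional to $V$. Setting $V=\delta^{-3/2}v$, $X=\delta^{-1/2}x$ and $N=\delta^{-1}n$ gives
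\begin{equation}\label{scaled}
n_t=\delta Dn_{xx}-Mn+\delta^{-1}JRWn^2,\qquad
W_t=\delta^{-1}vW_x+A-LW-\delta^{-2}RWn^2 .
\end{equation}
In these units the upslope edge has thickness of order $\delta$, the band has width of order $1$, and the spacing is of order $1/\delta$.

On the scale of the upslope edge, rainfall, evaporation and mortality are negligible, and the water adjusts instantly. In rescaled variables and in a frame moving at speed $\alpha$, what remains is
\begin{equation}\label{front}
u_\tau=u_{\xi\xi}+\alpha u_\xi+F(u),\qquad
F(u)=ku^2\exp\Big(-k\int_\xi^\infty u^2\Big).
\end{equation}
There is exactly one $k>0$ for which \eqref{front} with $\alpha=1$ has a decreasing steady state $U$ that tends to $1$ at $-\infty$ and decays like $e^{-\xi}$ at $+\infty$. This is the front of~\cite{CD}, and we normalize it by $U(0)=1/2$. In Section~S1 we reprove its existence and show that $4/3\le k\le 73/54$.

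We measure perturbations in the space $H$ with norm $\|g\|^2=\int e^\xi|g|^2d\xi$, and write $H^1,H^2$ for the corresponding Sobolev spaces. To let the frame follow the front, we fix a smooth $\varphi\ge0$ with support in $[-1,1]$ and integral one, and set
\begin{equation}\label{steer}
\alpha(\tau)=1+\int\varphi\,(u-U)\,d\xi .
\end{equation}
This is a choice of coordinates and does not alter the dynamics.

\begin{theorem}[Stability of the front]\label{T1}
For each $K>0$ there are $\varepsilon_0,\nu,C>0$ with the following property. Let $u$ solve \eqref{front}--\eqref{steer} on $[0,\tau_1]$, with $0\le u\le K$ and $u-U\in C([0,\tau_1];H)\cap L^2(0,\tau_1;H^1)$. If $\|u(0)-U\|\le\varepsilon_0$, then
\[
\|u(\tau)-U\|\le Ce^{-\nu\tau}\|u(0)-U\|\qquad(0\le\tau\le\tau_1).
\]
\end{theorem}

Equation~\eqref{front} has no small parameter, and it has no comparison principle, because plants upslope take water from plants downslope. The proof rests on an exact energy identity (Section~S2).

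\subsection*{Band dynamics under changing conditions}

Fix any $T>0$. Let $A,L,J,R,D,M,v$ be smooth positive functions of $t\le T$, independent of $\delta$ and constant for $t\le0$. Place the upslope edges initially at points $x_j$, $j\in\mathbb Z$, with $x_{j+1}-x_j=\Lambda_j/\delta$ and $\Lambda_j>0$. Define $s_j(t)$ by $\int_{s_j(t)}^t v=\Lambda_j$. This is the time at which the runoff now reaching band $j$ left band $j+1$. Put
\begin{equation}\label{laws}
I_j(t)=\int_{s_j(t)}^tA(s)\,e^{-\int_s^tL}\,ds,\qquad
c_j=\Big(\frac{DRJ^2vI_j^2}{k}\Big)^{1/3},\qquad
B_j=\frac{JvI_j}{c_j},
\end{equation}
and $x_j^+(t)=x_j+\int_0^tc_j$. These will be the incoming water, the colonization rate, the biomass just behind the front, and the front position.

The initial shape of band $j$ is any positive $C^1$ function $f_j$ on $(-\infty,0]$ with $f_j(0)=B_j(0)$ and $f_j+|f_j'|\le Ce^{\gamma x}$ for some $\gamma>0$. We extend $f_j$ by a constant to $x>0$. The sequence $(\Lambda_j,f_j)$ is periodic in $j$, with any period. We take
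\begin{equation}\label{data}
n(x,0)=\sum_jf_j(x-x_j)\,U\Big(\frac{c_j(0)(x-x_j)}{\delta D(0)}\Big),
\end{equation}
and let $W(\cdot,0)$ be the periodic steady state of the water equation for this vegetation.

\begin{theorem}[Limiting dynamics]\label{T2}
For small $\delta$ the solution of \eqref{scaled} exists on $[0,T]$. As $\delta\to0$ the following hold uniformly in $j$ and in $t\in[0,T]$.

(a) There are positions $a_j(t)$ with $a_j(0)=x_j$ such that $\dot a_j\to c_j$ and
\[
n\big(a_j+\delta D\xi/c_j,\,t\big)\to B_j(t)\,U(\xi)\quad\text{locally uniformly in }\xi .
\]
This remains true if $M$ is replaced by any smooth loss rate $M(x,t)\ge0$ that has the period of the pattern and is bounded uniformly in $\delta$.

(b) At any fixed positive distance from the points $x_j^+(t)$, $\;n-\sum_jn_j^0\to0$ uniformly, where
\begin{equation}\label{profile}
n_j^0(x,t)=\begin{cases}
f_j(x-x_j)\,e^{-\int_0^tM}, & x\le x_j,\\[2pt]
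B_j(s)\,e^{-\int_s^tM}, & x=x_j^+(s),\quad 0\le s\le t,\\[2pt]
0,& x>x_j^+(t).
\end{cases}
\end{equation}
\end{theorem}

Thus the front turns all incoming runoff into biomass, and this biomass then decays where it was laid down. The parameter changes need not be small, nor slow compared with the lifetime of the plants. For constant parameters and equal spacing, the steady form of \eqref{profile} is the limit of the wave trains of~\cite{CD}, and we claim no novelty for the steady speed and amplitude.

Formulas \eqref{laws} and \eqref{profile} keep their form in the original units, with $V$ in place of $v$ and the spacing $\lambda_j$ in place of $\Lambda_j$. We use the original units for the rest of the main text.

\subsection*{Colonization, retreat and widening}

Consider one band and drop its index. Suppose that it migrates steadily before $t=0$, so that $f(x)=B_0e^{M_0x/c_0}$, where the subscript $0$ marks initial values. As in the simulations of~\cite{Gowda}, we locate the edges with a biomass threshold $n_*$, where $0<n_*<\min B$. The edges $x^-$ and $x^+$ are the smallest and largest points at which $n^0\ge n_*$. We write $M_c=\dot x^+$ and $M_r=\dot x^-$ for the colonization and retreat rates, $w=x^+-x^-$ for the width, and $\Theta=\log(B/n_*)$.

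\begin{theorem}[Edge laws]\label{T3}
(a) The downslope edge stays on the ground that the band occupied at $t=0$ as long as $\int_0^tM<\Theta_0$. During that time
\begin{equation}\label{edges}
M_c=\Big(\frac{DRJ^2VI^2}{k}\Big)^{1/3},\qquad M_r=c_0\,\frac{M}{M_0}.
\end{equation}
In particular, the band is widening exactly when $DRJ^2VI^2/M^3$ exceeds its initial value.

(b) Suppose that the parameters and $I$ settle at new constant values, marked by the subscript $1$. After a finite time the width is $w_1=c_1\Theta_1/M_1$. If they settle during the period in (a), the rates measured in the rest of that period satisfy
\begin{equation}\label{forecast}
\frac{w_1}{w_0}=\frac{M_c}{M_r}\,\frac{\Theta_1}{\Theta_0}.
\end{equation}

(c) Suppose that $A,L,V$ are fixed, that $J,R,D,M$ never fall below their initial values, and that $J/(DR)$ never exceeds its initial value. Then $x^-(t)\ge x^-(0)+c_0t$ for all $t\ge0$.
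\end{theorem}

The two rates in \eqref{edges} respond to disjoint sets of parameters, so the laws can be inverted. The ratio $M_r/c_0$ is the factor by which mortality has changed, and $(M_c/c_0)^3$ is the factor by which $DRJ^2VI^2$ has changed. Neither inference needs the value of the threshold or of any model parameter.

For constant parameters, $I=(A/L)(1-e^{-\ell})$ with $\ell=L\lambda/V$, and a steady band holds total biomass $cB/M=JVI/M$. Table~\ref{tab} lists the resulting sensitivities. When $\Theta>1$ and $\ell>1.26$, all seven signs in the width column agree with those found numerically in~\cite{Gowda}. Width and biomass can move in opposite directions. For $\Theta>1$, a small rise in $D$ or $R$ widens a band without adding biomass, and if it comes with a sufficiently smaller rise in $M$, the band becomes both wider and lighter.

\begin{table}[t]
\centering\small
\caption{Logarithmic derivatives of the properties of a steady band at fixed spacing. Here $\zeta=\ell/(e^\ell-1)\in(0,1)$.}\label{tab}
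\medskip
\begin{tabular}{cccc}
\toprule
Parameter & Speed $c$ & Width $w$ & Biomass per band\\
\midrule
$A$ or $J$ & $2/3$ & $(2+1/\Theta)/3$ & $1$\\
$R$ or $D$ & $1/3$ & $(1-1/\Theta)/3$ & $0$\\
$M$ & $0$ & $-1$ & $-1$\\
$L$ & $-2(1-\zeta)/3$ & $-(1-\zeta)(2+1/\Theta)/3$ & $-(1-\zeta)$\\
$V$ & $(1-2\zeta)/3$ & $\big(1-2\zeta+(2-\zeta)/\Theta\big)/3$ & $1-\zeta$\\
\bottomrule
\end{tabular}
\end{table}

\subsection*{Comparison with observations and previous predictions}

The composition shift simulated in~\cite{Gowda} raises $J$, $R$ and $M$ by 10\% and $D$ by 50\%. In the limit, this speeds colonization by the factor $1.1\times1.5^{1/3}\approx1.26$ and leaves the steady biomass per band unchanged. The changes in $J$, $R$ and $M$ cancel exactly in both $c/M$ and $B$, so the change in steady width is due entirely to dispersal. Retreat initially becomes 10\% \emph{faster}, and by Theorem~\ref{T3}(c) the downslope edge never falls behind the position it would have reached without the shift. This scenario therefore accounts for widening, but not for the slower retreat seen at SP1--SP4. Nor does every shift toward grasses widen a band. Passing from Klausmeier's tree parameters to his grass parameters at equal dispersal multiplies $c/M$ by about $0.53$ and lowers $B$ (Methods).

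Grazing, when represented as a bounded loss rate, has the complementary shortcoming. By Theorem~\ref{T2}(a) it leaves the colonization rate unchanged, however it is distributed in space and time. Within the period of Theorem~\ref{T3}(a), the observed pair of changes requires both a rise in $DRJ^2VI^2$ and a fall in $M$.

Gowda \textit{et al.} also found slower colonization on steeper ground, and noted that this seemed to conflict with earlier analyses~\cite{Sherratt05,Sherratt10}. At fixed spacing there need be no conflict. If $V$ increases with slope, Table~\ref{tab} shows that the speed falls with slope exactly when $\zeta>1/2$. This means $\ell<\ell_*$, where $\ell_*\approx1.256$ is the positive root of $e^{\ell}=1+2\ell$. The fraction of the rain on the bare ground that reaches the band is $VI/(A\lambda)=(1-e^{-\ell})/\ell$. Hence migration is slower on steeper slopes exactly when this fraction exceeds $2/(1+2\ell_*)\approx57\%$. Faster flow then delivers little extra water and gives the leading plants less time to absorb it.

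\section*{Discussion}

We have shown that, for fast runoff, the two edges of a Klausmeier band record different things. The upslope edge reflects the water supply and the ability of plants to disperse and use water. The downslope edge initially reflects only the loss of standing vegetation. Width combines the two, which is why so many different changes can widen a band.

This suggests a narrower reading of the Somali observations. Retreat also slowed in the little-disturbed area SP5, whereas among the Sool Plateau areas colonization accelerated only in SP1--SP4~\cite{Gowda}. The slower retreat may therefore be regional, and faster colonization may be the specific signature of human impact. By \eqref{edges}, the candidate causes are changes in dispersal, water use or runoff delivery, which include altered species composition at the upslope edge and the effects of tracks on flow. The required change is large. At SP2 the reported interquartile ranges are 0.57--1.2 m/yr for colonization and 0.20--0.55 m/yr for retreat. A ratio $M_c/M_r=2$ corresponds to an eightfold rise in $DRJ^2VI^2/M^3$, against a factor of 1.5 in the simulated scenario. This reading is an interpretation, and it assumes that the downslope edges still lie on their earlier ground. We have not checked that assumption against the archived transects. Equation~\eqref{forecast} offers a further test, since for a low threshold it predicts that the width ratio will approach the ratio of the transient edge rates.

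The theorems concern one space dimension, one plant type with changing effective parameters, bands whose fronts have already formed, and an arbitrary but fixed time interval. They give no rate of convergence in $\delta$, and they do not establish stability of the wave trains for all time at fixed $\delta$. The limit requires that $DM/c^2$ be small, and that $c/M$ be small compared with both $\lambda$ and $V/L$. These ratios are below 0.1 for Klausmeier's own parameters, but they are about 0.15 and 0.34 for those of~\cite{Gowda} (Methods). Corrections could matter at the latter values. For example, a tail $e^{X/b}$ shaped only by dispersal and loss retreats at the rate $Mb-D/b$, so at finite $\delta$ a rise in $D$ can offset a small rise in $M$. Real bands also cover a sizeable share of the landscape, so rain falling directly on them may sustain their downslope parts. Quantifying these two corrections is the main step needed to make the edge laws a calibrated monitoring tool.

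\section*{Methods}

\subsection*{Stability analysis}
We use exponentially weighted spaces, following Sattinger~\cite{Sattinger}, and integrate the perturbation once, as is customary for viscous shocks~\cite{Goodman}. We then divide by $U$ and differentiate. This removes the translation mode and makes the nonlocal term dissipative. The remaining term has the right sign because of a pointwise inequality for the front. Focant and Gallay~\cite{FG} used energy functionals for related autocatalytic fronts with nearly equal diffusivities and a weak cubic term, a range that does not include \eqref{front}.

\subsection*{Passage to the limit}
We follow each front by a feedback rule like the phase tracking used for stochastic fronts~\cite{KS}. Barriers control the solution between fronts. We then magnify the solution near a front and show that every limit equals $U$. Alfaro and Matano~\cite{AM} used such a rescaling argument for Allen--Cahn layers. Here the rigidity comes from Theorem~\ref{T1}. We use standard facts on sectorial operators~\cite{Henry} and linear parabolic equations~\cite{LSU}.

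\subsection*{Parameter values}
All model numbers come from substituting published values into \eqref{laws}. In the units of~\cite{Klausmeier}, $(J,R,M)$ is $(0.002,1.5,0.18)$ for trees and $(0.003,100,1.8)$ for grass, with $D=1$, $L=4$ and $V=365$. The grass-to-tree ratio of $RJ^2/M^3$ is $0.15$, whose cube root is $0.53$. With the illustrative choices $A=250$ mm/yr and $\lambda=100$ m, the pair $\big(DM/c^2,\;cL/(MV)\big)$ is about $(0.09,0.09)$ for trees and $(0.03,0.05)$ for grass. Table~S3 of~\cite{Gowda}, in which $V=35$, gives about $(0.15,0.34)$. The condition $\ell<\ell_*$ reads $\lambda<115$ m for $V=365$ and $\lambda<11$ m for $V=35$. Whether it holds in the field thus depends on a poorly known runoff speed.

\clearpage
\section*{Supplementary information}
\setcounter{section}{0}\renewcommand{\thesection}{S\arabic{section}}
\setcounter{equation}{0}\renewcommand{\theequation}{S\arabic{equation}}

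\section{The colonization front}

\subsection{Existence}
Put $Q=\exp(-k\int_\xi^\infty U^2)$. The steady equation and its first integral are
\begin{equation}\label{UQ}
U''+U'+kQU^2=0,\qquad Q'=kQU^2,\qquad U'+U+Q=1 .
\end{equation}
Let $p=-U'/U$ and $r=1-p$. Then $Q=1-Ur$, and
\begin{equation}\label{plane}
U'=-U(1-r),\qquad r'=r(1-r)-kU(1-Ur).
\end{equation}
The point $(U,r)=(0,0)$ is a saddle with eigenvalues $\pm1$, and its stable manifold has slope $dr/dU=k/2$. The point $(1,1)$ is a saddle with eigenvalues $k$ and $-1$, and its unstable manifold has slope $k$. The required fronts are the orbits from $(1,1)$ to $(0,0)$ in the open unit square.

\begin{lemma}\label{exist}
Such an orbit exists for exactly one $k>0$, and $4/3\le k\le73/54$. It satisfies $U\le C_Ue^{-\xi}$ and $Q\le C\min(1,e^{\xi})$.
\end{lemma}

\begin{proof}
Follow the stable manifold of $(0,0)$ backward into the square. It is a graph $r=r_k(U)$ with
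\begin{equation}\label{slope}
U(1-r)\,r_U=kU(1-Ur)-r(1-r),
\end{equation}
and it cannot reach $r=0$. It either leaves transversally through $\{U=1,\ r<1\}$, leaves transversally through $\{r=1,\ U<1\}$, or tends to $(1,1)$. The first two alternatives hold for disjoint open sets of $k$.

Let $\Gamma(U)=(2U+U^2)/3$, so that $\Gamma'(0)=2/3$, $\Gamma(1)=1$ and $\Gamma'(1)=4/3$. On the curve $r=\Gamma$, the difference $r_U-\Gamma'$ has the sign of $k-k_\Gamma$, where
\[
k_\Gamma=\frac{(1-\Gamma)(\Gamma+U\Gamma')}{U(1-U\Gamma)}
=\frac43+\frac{U(1-U)}{9+9U+3U^2}\in\Big[\frac43,\frac{73}{54}\Big].
\]
The upper bound is equivalent to $57U^2-45U+9\ge0$, which holds because the discriminant is $-27$.

If $k<4/3$, the graph starts below $\Gamma$ and stays below it. It cannot tend to $(1,1)$, since arriving with slope $k<4/3$ would put it above $\Gamma$. So the first alternative holds. If $k>73/54$, the same argument with the inequalities reversed gives the second. By connectedness, the third holds for some $k\in[4/3,73/54]$.

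Suppose that $k_1<k_2$ both gave connections. The initial slope and the right side of \eqref{slope} increase with $k$, so $r_{k_1}<r_{k_2}$ on $(0,1)$. The slopes $k_1<k_2$ at $U=1$ force the opposite order near $1$, a contradiction. The bounds on $U$ and $Q$ follow from the eigenvalues $-1$ at $(0,0)$ and $k>1$ at $(1,1)$.
\end{proof}

\subsection{A pointwise inequality}

\begin{lemma}\label{ineq}
The front satisfies $E:=kQU-2p(1-p)\ge0$. Moreover $p'=E+p(1-p)>0$ and $2p'-kQU=E$.
\end{lemma}

\begin{proof}
By \eqref{plane}, $p'=kQU-p(1-p)$, which gives both identities. Let $\sigma(U)=r/U$, a positive smooth function on $[0,1]$. By \eqref{slope},
\begin{equation}\label{sigma}
(1-r)\,U\sigma_U=E/U=k(1-\sigma U^2)-2\sigma(1-\sigma U).
\end{equation}
It suffices to show that $\sigma_U\ge0$. Expanding \eqref{sigma} at $U=0$ gives $\sigma(0)=k/2$ and $\sigma_U(0)=k^2/6>0$. Also $\sigma_U(1)=k-1>0$. At an interior zero of $\sigma_U$, differentiating \eqref{sigma} gives
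\[
(1-r)\,U\sigma_{UU}=2\sigma(\sigma-kU).
\]
Suppose that $(U_1,U_2)$ is a maximal interval on which $\sigma_U<0$. Its endpoints are interior zeros of $\sigma_U$, with $\sigma_{UU}(U_1)\le0\le\sigma_{UU}(U_2)$. Hence $\sigma-kU$ is nonpositive at $U_1$ and nonnegative at $U_2$. This is impossible, because $\sigma-kU$ decreases strictly on the interval.
\end{proof}

\section{Stability of the front}

\subsection{Linear stability}
The linearization of \eqref{front}--\eqref{steer} at $U$ is
\[
\cL g=g''+g'-\Big(2kQ\int_\xi^\infty Ug\Big)'+U'\!\int\varphi g
=g''+g'+2kQUg-2k^2QU^2\!\int_\xi^\infty Ug+U'\!\int\varphi g,
\]
with domain $H^2$. By translation invariance, $\cL U'=(\int\varphi U')\,U'$, and $\int\varphi U'<0$.

\begin{lemma}\label{linear}
There are $C,\nu_0>0$ such that $\|e^{\tau\cL}\|\le Ce^{-\nu_0\tau}$ on $H$.
\end{lemma}

\begin{proof}
The operator $\partial_\xi^2+\partial_\xi$ is self-adjoint on $H$, with spectrum $(-\infty,-1/4]$. The other three terms are bounded and relatively compact. Indeed, $QU$ vanishes at $\pm\infty$ and the last term has rank one. After conjugation by $e^{\xi/2}$, the integral term has a kernel bounded by $2k^2(QU^2)(\xi)\,e^{(\xi-\xi')/2}\mathbf 1_{\xi'>\xi}$, which is square integrable. So $\cL$ generates an analytic semigroup, and its spectrum in $\operatorname{Re}\omega\ge-1/8$ is a finite set of eigenvalues. It remains to exclude eigenvalues with $\operatorname{Re}\omega\ge0$.

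Let $\cL g=\omega g$ with $0\ne g\in H^2$. Define
\[
b=\int_\xi^\infty g,\qquad \psi=b/U,\qquad \chi=\psi',\qquad \Phi=\int_\xi^\infty U^2\chi .
\]
Young's inequality gives $\|b\|\le2\|g\|$. Since $p$ and its derivatives are bounded, $U\chi=pb-g\in H^2$ and $U\chi'=(U\chi)'+pU\chi\in H^1$. Since $U$ decreases,
\begin{equation}\label{Phi}
|\Phi(\xi)|\le U(\xi)\,e^{-\xi/2}\,\|U\chi\| .
\end{equation}
Integrating the eigenvalue equation over $(\xi,\infty)$ gives
\[
\omega b=b''+b'+2kQ\int_\xi^\infty Ug-U\!\int\varphi g .
\]
From $g=-(U\psi)'$ and an integration by parts, $2\int_\xi^\infty Ug=U^2\psi-\Phi$. From \eqref{UQ},
\[
b''+b'=U\big(\psi''+(1-2p)\psi'\big)-kQU^2\psi .
\]
The two terms $kQU^2\psi$ cancel, and therefore
\[
\omega\psi=\psi''+(1-2p)\psi'-k\frac QU\,\Phi-\int\varphi g .
\]
Let $\rho=e^\xi U^2$, so that $\rho'/\rho=1-2p$. Differentiating, and using $\Phi'=-U^2\chi$ and Lemma~\ref{ineq}, we get
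\begin{equation}\label{chi}
\omega\chi=\rho^{-1}(\rho\chi')'-E\chi-k(Q/U)'\,\Phi .
\end{equation}

Put $h=e^\xi(Q/U)'=e^\xi(Q/U)\Sigma$, where $\Sigma=kU^2+p>0$. Since $p'>0$, we have $\Sigma'\ge-2kU^2p\ge-\Sigma^2/2$. Hence
\[
h'/h=1+\Sigma+\Sigma'/\Sigma\ge1+\Sigma/2>0 .
\]
Multiply \eqref{chi} by $\rho\bar\chi$, integrate, and take real parts. The last term becomes $k\operatorname{Re}\int h\bar\Phi'\Phi=\frac k2\int h\,(|\Phi|^2)'$. We may integrate by parts, because $\rho\chi'\bar\chi=e^\xi(U\chi')(U\bar\chi)$ vanishes at $\pm\infty$, and so does $h|\Phi|^2$, which is at most $CQU$ by \eqref{Phi}. The result is
\begin{equation}\label{energy}
\operatorname{Re}\omega\int\rho|\chi|^2=-\int\rho|\chi'|^2-\int\rho E|\chi|^2-\frac k2\int h'|\Phi|^2 .
\end{equation}
Every term on the right is nonpositive. If $\operatorname{Re}\omega\ge0$, it follows that $\Phi=0$ and so $\chi=0$. Then $g$ is a multiple of $U'$ and $\omega=\int\varphi U'<0$, a contradiction.
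\end{proof}

\subsection{Proof of Theorem~\ref{T1}}
Let $g=u-U$ with $0<\|g\|\le1$. Put $S=k\int_\xi^\infty(2Ug+g^2)$ and $q=Qe^{-S}=\exp(-k\int_\xi^\infty u^2)$. Then $g_\tau=\cL g+\mathcal N$, where
\[
\mathcal N=g_\xi\!\int\varphi g+k\Big[g^2Q+(g+2U)\,g\,(q-Q)+U^2(q-Q+QS)-kU^2Q\!\int_\xi^\infty g^2\Big].
\]
Let $\varrho(\xi)=\|g\|e^{-\xi/2}$. Then $\int_\xi^\infty g^2\le\varrho^2$ and $|S|\le k(2\varrho+\varrho^2)$. Lemma~\ref{exist} gives $Q\varrho\le C\|g\|$ and $Q\varrho^2\le C\|g\|^2$. We claim that for all $\xi$,
\begin{equation}\label{qbounds}
|q-Q|\le C\|g\|,\qquad|q-Q+QS|\le C\|g\|^2 .
\end{equation}
Where $\varrho\le1$, this follows from Taylor's formula for $e^{-S}$. Where $\varrho>1$, the nondecreasing functions $q$ and $Q$ are bounded by their values at the point $\varrho=1$, which are at most $C\|g\|^2$. There also $Q|S|\le3kQ\varrho^2$. This proves \eqref{qbounds}.

We have $|g|\le K+1$, $U^2\in H$, and $Q|g|\le C\sup e^{\xi/2}|g|\le C\|g\|_{H^1}$. Together with \eqref{qbounds}, these give
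\begin{equation}\label{Nbound}
\|\mathcal N\|\le C_K\|g\|\,\|g\|_{H^1}.
\end{equation}
In particular $\mathcal N\in L^2(H)$. By parabolic regularity, $g\in L^2_{\rm loc}(H^2)$ and $g_\tau\in L^2_{\rm loc}(H)$ for $\tau>0$, which justifies the differentiation below.

By Lemma~\ref{linear}, the quadratic form
\[
\mathcal E(g)=\int_0^\infty\|e^{s\cL}g\|^2ds+\epsilon\|g\|^2
\]
is equivalent to $\|g\|^2$ for each $\epsilon>0$. Along the linear flow, its first part has derivative $-\|g\|^2$. Also $\langle\cL g,g\rangle_H\le-\|g_\xi\|^2+C\|g\|^2$. Fixing $\epsilon$ small and using \eqref{Nbound}, we find $\nu_1>0$ such that
\[
\frac{d\mathcal E}{d\tau}\le-\nu_1\|g\|_{H^1}^2+C_K\|g\|^2\|g\|_{H^1}.
\]
The right side is at most $-\frac12\nu_1\|g\|^2$ while $\|g\|$ is small. So a sufficiently small $\mathcal E$ stays small and decays exponentially. \qed

\section{Proof of Theorem~\ref{T2}}

\subsection{Tracking the fronts}
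For fixed $\delta$, integrating the water equation along characteristics and applying a contraction argument gives a unique local solution. It is nonnegative and periodic, and it is classical for $t>0$. It satisfies $W\le W_{\max}:=\max A/\min L$, and it continues as long as $n$ is bounded. For $t<0$ we freeze $n$ and $W$ at their initial values and set $a_j=x_j$. By the choice of $W(\cdot,0)$, the water equation then also holds for $t<0$. Until Section~S3.4 we use only the bound $0\le M\le M_{\max}$ on the loss rate. Maxima and minima of coefficients are taken over $j$ and $t\le T$.

Near front $j$ define
\[
\xi=\frac{c_j(x-a_j)}{\delta D},\qquad \frac{d\tau}{dt}=\frac{c_j^2}{\delta D},\qquad u_j(\xi,\tau)=\frac{n(x,t)}{B_j(t)},
\]
where, for $t\ge0$, $a_j$ solves
\[
\dot a_j=c_j\alpha_j,\qquad \alpha_j=1+\int\varphi\,(u_j-U)\,d\xi,\qquad a_j(0)=x_j .
\]
The definitions \eqref{laws} give
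\begin{equation}\label{kid}
\frac{JRDI_jB_j}{c_j^2}=\frac{RDB_j^2}{vc_j}=k .
\end{equation}
For $t>0$, the function $u=u_j$ therefore satisfies
\begin{equation}\label{inner}
u_\tau=u_{\xi\xi}+\alpha_ju_\xi+k\frac W{I_j}u^2
-\frac{\delta D}{c_j^2}\Big[\Big(M+\frac{\dot B_j}{B_j}\Big)u+\Big(\frac d{dt}\log\frac{c_j}D\Big)\xi u_\xi\Big].
\end{equation}

Let $Z\ge1$ and $0<\eta\le1/10$ be constants, to be chosen independently of $\delta$. Let $T_\delta\le T$ be the supremum of the times up to which the solution exists and
\begin{equation}\label{boot}
|u_j-U|\le\eta\qquad\text{for }|\xi|\le Z\text{ and all }j .
\end{equation}
By \eqref{data}, $T_\delta>0$ for small $\delta$. For $0\le t<T_\delta$ we have $0.9c_j\le\dot a_j\le1.1c_j$, so $a_{j+1}-a_j=\Lambda_j/\delta+O(1)$. In the gap $a_j\le x\le a_{j+1}$ we write
\[
z=x-a_j(t),\qquad y=a_{j+1}(t)-x .
\]
We also write $\cP=\partial_t-\delta D\partial_x^2$.

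\subsection{Bounds between the fronts}

\begin{lemma}\label{water}
There are $K_0,\kappa>0$, and for each $Y\ge1$ a constant $C_Y$, all independent of $Z,\eta,\delta$, such that in each gap and for $t<T_\delta$,
\[
W\le K_0e^{-\kappa y/\delta}+C_Y\delta^2+K_0\delta\,(y-Y)_+ .
\]
\end{lemma}

\begin{proof}
We have $\cP n+M_{\max}n\ge0$. By \eqref{boot}, $n(a_j,t)\ge B_j/4$, and initially $n\ge f_j(x-x_j)/2$ for $x\le x_j$. On the region $x_j-Y-1\le x\le a_j(t)$, compare $n$ with $\epsilon e^{-M_{\max}t}(x-x_j+Y+1)$, where $\epsilon=\epsilon(Y)$ is small. Since $a_j\ge x_j$, this gives a constant $n_Y>0$ such that $n\ge n_Y$ within distance $Y$ behind every front. The same bound holds for $t<0$.

Along a water characteristic $\dot x=-v/\delta$, we have $v_{\min}/\delta\le\dot y\le2v_{\max}/\delta$ for small $\delta$. Hence
\[
\frac{dW}{dy}\le\frac{\delta A_{\max}}{v_{\min}}-\frac{R_{\min}n^2}{2\delta v_{\max}}\,W,\qquad W|_{y=0}\le W_{\max}.
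\]
With $\kappa=R_{\min}n_1^2/(2v_{\max})$, this gives $W\le W_{\max}e^{-\kappa y/\delta}+C\delta^2$ on $[0,1]$. In particular $W=O(\delta^2)$ at $y=1$. Using $n\ge n_Y$, we get $W\le C_Y\delta^2$ on $[1,Y]$. For $y>Y$ we drop the uptake term and integrate.
\end{proof}

\begin{lemma}\label{plant}
Let $\mu=\frac12\min(c_j/D)$. There are $K,Z_0,\eta_0>0$ such that, whenever $Z\ge Z_0$, $\eta\le\eta_0$ and $\delta$ is small,
\[
n\le K\big(e^{-\gamma y}+e^{-\mu z/\delta}\big)
\]
in each gap for $t<T_\delta$. The constant $K$ does not depend on $Z,\eta,\delta$.
\end{lemma}

\begin{proof}
Let $C_1=\max JR$, so that $\cP n\le\delta^{-1}C_1Wn^2$. On the region $y,z\ge\delta m$, with $m$ to be chosen, define
\[
e_m=e^{-\kappa(y/\delta-m)}\le1,\qquad
\bar n_1=K_1e^{\beta t-\gamma y}(2-e_m),\qquad
\bar n_2=\epsilon_1e^{-\mu(z/\delta-m)} .
\]
Here $\beta=2+2\gamma c_{\max}$, and $K_1\ge4B_{\max}$ is so large that $f_j(x)\le\frac14K_1e^{\gamma x}$ for $x\le0$. We show that the constants can be chosen so that
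\begin{equation}\label{super}
\cP\bar n_i>2\delta^{-1}C_1W\bar n_i^2\qquad(i=1,2).
\end{equation}

First, $\cP\bar n_2=\delta^{-1}\mu(\dot a_j-D\mu)\bar n_2\ge0.4\,\delta^{-1}\mu c_{\min}\bar n_2$. So \eqref{super} holds for $i=2$ once $2C_1W_{\max}\epsilon_1<0.4\mu c_{\min}$. Next, for small $\delta$,
\[
\frac{\cP\bar n_1}{K_1e^{\beta t-\gamma y}}
=(\beta-\gamma\dot a_{j+1}-\delta D\gamma^2)(2-e_m)+\frac{\kappa e_m}{\delta}\big(\dot a_{j+1}+2\delta D\gamma+D\kappa\big)
\ge1+\frac{D\kappa^2e_m}{\delta}.
\]
By Lemma~\ref{water},
\[
\frac{2\delta^{-1}C_1W\bar n_1^2}{K_1e^{\beta t-\gamma y}}
\le8C_1K_1e^{\beta T}\Big(K_0e^{-\kappa m}\frac{e_m}\delta+C_Y\delta+\frac{K_0}{\gamma}e^{-\gamma Y}\Big).
\]
Choosing $m$ and $Y$ large, and then $\delta$ small, gives \eqref{super} for $i=1$.

Enlarge $m$ and choose $\eta_0\le1/10$ so that $B_{\max}(2C_Ue^{-2\mu m}+\eta_0)<\epsilon_1$. Set $Z_0=1+m\max(c_j/D)$. Then \eqref{boot} gives $n<\bar n_2$ on $z=\delta m$, and $n\le1.1B_{\max}<\bar n_1$ on $y=\delta m$. At $t=0$, for small $\delta$, the terms of \eqref{data} with index above $j$ sum to at most $\frac12K_1e^{-\gamma y}<\bar n_1$. The others sum to at most $2B_{\max}C_Ue^{-2\mu z/\delta}<\bar n_2$.

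So $n<\bar n:=\bar n_1+\bar n_2$ on the parabolic boundary. At a first interior contact we would have
\[
\cP\bar n\le\cP n\le\delta^{-1}C_1W\bar n^2\le2\delta^{-1}C_1W(\bar n_1^2+\bar n_2^2),
\]
which contradicts \eqref{super}. Hence $n<\bar n$. In the two remaining strips, \eqref{boot} gives $n\le1.1B_{\max}$, and the lemma follows.
\end{proof}

Since $n$ is bounded, the solution exists up to $T_\delta$, and beyond it if $T_\delta<T$. The estimates above hold at $T_\delta$ by continuity.

\subsection{Convergence at the fronts}
Put $K'=2K/B_{\min}$ and $\mu'=\mu\min(D/c_j)\le1/2$. Neither depends on $Z$ or $\eta$. From now on $\eta=\min(\eta_0,e^{-Z})$, and $Z\ge Z_0$ will be fixed below in terms of $K'$, $\mu'$ and $U$ only.

Take any sequence $\delta\to0$, any times $t_\delta\in[0,T_\delta]$, and an index $j$. We show that $u_j\to U$ locally uniformly at the times $t_\delta$, along a subsequence. Shift $\tau$ so that $t=t_\delta$ corresponds to $\tau=0$, and let $\tau_\delta\le0$ correspond to $t=0$. We may assume that $t_\delta$ converges and that $\tau_\delta\to\tau_0\in[-\infty,0]$.

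\paragraph{Compactness.}
The functions $u_j$ lie between $0$ and $K'$. For $\tau\le\tau_\delta$ they are independent of $\tau$, uniformly Lipschitz in $\xi$, and locally uniformly close to $U$. For $\tau>\tau_\delta$ they solve \eqref{inner}, whose drift and source are locally bounded uniformly in $\delta$. Parabolic H\"older estimates, in the interior and up to the initial time, give a subsequence that converges locally uniformly on $\mathbb R\times(-\infty,0]$ to a locally H\"older function $u$. By Lemma~\ref{plant} and \eqref{boot},
\begin{equation}\label{limitbounds}
0\le u\le K'\min(1,e^{-\mu'\xi}),\qquad|u-U|\le\eta\quad\text{for }|\xi|\le Z .
\end{equation}
If $\tau_0$ is finite, then $u(\cdot,\tau_0)=U$. If $\tau_0=0$ there is nothing more to prove, so assume $\tau_0<0$.

\paragraph{The water at the front.}
Fix $(\xi,\tau)$ and let $(x,t)$ be the corresponding point. Follow the water characteristic backward to the time $s'$ at which it lay at distance $y=\delta^{-1/2}$ behind front $j+1$. There $W=O(\delta^{1/2})$ by Lemma~\ref{water}. Also $\int_{s'}^tv=\Lambda_j+O(\delta^{1/2})$, so $s'=s_j(t)+O(\delta^{1/2})$. Integration along the characteristic gives
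\[
W(x,t)=O(\delta^{1/2})+\int_{s'}^tA(s)\,e^{-\int_s^tL}\,e^{-\Psi(s)}\,ds,\qquad
\Psi(s)=\delta^{-2}\int_s^tRn^2\,dt'\ge0 .
\]
For $s\le t-\delta$, split the integral $\Psi(s)$ where $z=\delta\Xi$, with $\Xi$ large and fixed. By Lemma~\ref{plant}, the part with $z\ge\delta\Xi$ is at most
\[
Ce^{-2\mu\Xi}+C\delta^{-1}e^{-2\gamma\delta^{-1/2}} .
\]
The other part of the path takes time $O(\delta^2)$, which is $O(\delta)$ in $\tau$. On it, $d\xi/dt=-\delta^{-2}(vc_j/D)(1+O(\delta))$. By \eqref{kid} and local uniform convergence, it contributes $k\int_\xi^{c_j\Xi/D}u(\xi',\tau)^2d\xi'+o(1)$. Letting $\delta\to0$ and then $\Xi\to\infty$, we find that $\Psi(s)\to k\int_\xi^\infty u^2$ uniformly for $s'\le s\le t-\delta$. The remaining values of $s$ contribute $O(\delta)$ to $W$. Thus
\[
W/I_j\to\exp\Big(-k\int_\xi^\infty u^2\Big)
\]
pointwise and boundedly. Passing to the limit in \eqref{inner}, we see that $u$ solves \eqref{front}--\eqref{steer} for $\tau_0<\tau\le0$, first in the sense of distributions and then classically by parabolic regularity.

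\paragraph{Decay ahead of the front.}
For $\xi\ge Z$ we have $u_\tau=u_{\xi\xi}+\alpha u_\xi+\vartheta u$, with $0.9\le\alpha\le1.1$ and $0\le\vartheta\le kK'e^{-\mu'Z}$. Take $Z$ so large that $\vartheta\le\mu'/5\le0.1$. Since $\frac34(\frac34-0.9)<-0.1$ and $\mu'(\mu'-0.9)\le-\frac25\mu'$, both terms of
\[
(C_U+1)\,e^{-3\xi/4}+K'e^{-\mu'\xi-\mu'(\tau-\tau_1)/5}
\]
are supersolutions of this linear equation. The first term dominates $u$ at $\xi=Z$, because $\eta\le e^{-Z}$. If $\tau_0$ is finite, it also dominates $u=U$ at time $\tau_0$. If $\tau_0=-\infty$, the second term dominates $u$ at time $\tau_1$, and we let $\tau_1\to-\infty$. In both cases the maximum principle for bounded solutions gives
\[
u\le(C_U+1)\,e^{-3\xi/4}\qquad(\xi\ge Z).
\]

\paragraph{Identification of the limit.}
Combining this bound with \eqref{limitbounds}, we obtain for all $\tau$
\[
\|u-U\|^2\le(K'+1)^2e^{-Z}+\eta^2e^{Z}+2(C_U+1)^2e^{-Z/2}.
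\]
Fix $Z$ so large that the right side is below $\varepsilon_0^2$, where $\varepsilon_0$ is given by Theorem~\ref{T1} for the bound $K'$. The bounded function $g=u-U$ solves
\[
g_\tau=g_{\xi\xi}+\alpha(\tau)g_\xi+(\alpha-1)U'+F(u)-F(U).
\]
The source is bounded in $H$, since $0\le F(u)\le ku^2$. By Duhamel's formula, $g\in C(H)\cap L^2(H^1)$ on bounded time intervals, so Theorem~\ref{T1} applies. If $\tau_0$ is finite, then $g(\tau_0)=0$ and hence $g(0)=0$. If $\tau_0=-\infty$, then $\|g(0)\|\le Ce^{\nu\tau_1}\varepsilon_0$ for every $\tau_1<0$, and again $g(0)=0$.

The sequences were arbitrary, and there are only finitely many distinct fronts. So $u_j\to U$ locally uniformly in $\xi$, uniformly in $j$ and in $t\in[0,T_\delta]$. For small $\delta$, \eqref{boot} therefore holds with $\eta/2$ in place of $\eta$, and continuity forces $T_\delta=T$. Also $\alpha_j\to1$ uniformly, so $\dot a_j\to c_j$. This proves part (a), including the case of a general bounded loss rate.

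\subsection{Convergence behind the fronts}
Now let $M=M(t)$. Fix $j$, and write $y=a_j-x$ and $\tilde n=ne^{\int_0^tM}$. Define
\[
G(x)=f_j(x-x_j)\quad(x\le x_j),\qquad G\big(x_j^+(s)\big)=B_j(s)\,e^{\int_0^sM}\quad(0\le s\le T),
\]
and extend $G$ by a constant beyond $x_j^+(T)$. As a function of $x-x_j$, $G$ is bounded, Lipschitz and independent of $\delta$. Given $\epsilon>0$, choose $G_\epsilon$ with bounded second derivative and $|G_\epsilon-G|\le\epsilon$.

By Lemma~\ref{plant}, we can fix $Y$ so large that, for small $\delta$, both $\tilde n$ and $G$ are at most $\epsilon$ wherever $y\ge Y$ and $x-a_{j-1}\ge\delta^{1/2}$. Consider the region $\delta m\le y\le Y$. For $m$ large and $\delta$ small, $|\tilde n-G|\le\epsilon$ on its parabolic boundary. On $y=\delta m$ this follows from part (a), $U(-\infty)=1$ and $a_j-x_j^+\to0$. At $t=0$ it follows from \eqref{data}. Inside the region, Lemmas~\ref{water} and~\ref{plant} give
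\[
0\le\cP\tilde n\le C\delta^{-1}e^{-\kappa m}e_m+CC_Y\delta,\qquad e_m=e^{-\kappa(y/\delta-m)} .
\]
We have $\cP(1-e_m)\ge D\kappa^2e_m/\delta$ and $\cP G_\epsilon=O(\delta)$. For $m$ large and $\delta$ small, the functions
\[
G_\epsilon\pm\epsilon\,(3+t-e_m)
\]
are therefore an upper and a lower barrier for $\tilde n$. Hence $|\tilde n-G|\le(4+T)\epsilon$ in the region. Finally, $n_j^0=Ge^{-\int_0^tM}$ for $x\le x_j^+(t)$, and the profiles $n_i^0$ with $i>j$ are exponentially small in $1/\delta$ there. Since $\epsilon$ was arbitrary, part (b) follows. \qed

\section{Proof of Theorem~\ref{T3}}

Place the initial upslope edge at $0$. Since $n_*<\min B$, the upslope edge is $x^+(t)=\int_0^tc$, which gives $M_c=c$.

(a) For $x\le0$, \eqref{profile} reads
\begin{equation}\label{old}
n^0=B_0\exp\Big(\frac{M_0x}{c_0}-\int_0^tM\Big).
\end{equation}
This increases strictly in $x$ and equals $n_*$ at $x^-=(c_0/M_0)\big(\int_0^tM-\Theta_0\big)$, provided that this point is negative. Differentiating gives $M_r=c_0M/M_0$. Then $\dot w=M(c/M-c_0/M_0)$, which gives the widening criterion.

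(b) Let $c$, $B$ and $M$ be constant for $t\ge t_1$. The biomass on $x\le x^+(t_1)$ is bounded and decays exponentially, so after a finite time it is everywhere below $n_*$. Between $x^+(t_1)$ and $x^+(t)$ we have $n^0=B_1\exp\big(M_1(x-x^+(t))/c_1\big)$. Hence $w_1=c_1\Theta_1/M_1$. Since $w_0=c_0\Theta_0/M_0$ and $M_c/M_r=(c_1/M_1)/(c_0/M_0)$, we obtain \eqref{forecast}.

(c) Here $I$ is constant and $B^3=kJV^2I/(DR)$. The hypotheses give $c\ge c_0$, $B\le B_0$ and $M\ge M_0$. At $x=x^+(s)\ge c_0s$,
\[
n^0(x,t)\le B_0e^{-M_0(t-s)}\le B_0e^{M_0(x-c_0t)/c_0}.
\]
By \eqref{old}, the last bound also holds for $x\le0$. It is below $n_*$ for $x<x^-(0)+c_0t$, which proves the claim. \qed

\medskip
In (a) and (b) the limiting profile crosses the threshold strictly. By Theorem~\ref{T2}(b), the threshold edges of the solution of \eqref{scaled} therefore converge to $x^\pm$. So do their mean rates between any two fixed times, which are the quantities measured from pairs of images. In (c), the inequality holds for the solution up to an error that vanishes with $\delta$ in the scaled units. Table~\ref{tab} follows by logarithmic differentiation of $c$, $w=(c/M)\log(B/n_*)$ and $JVI/M$, using $d\log(1-e^{-\ell})/d\log\ell=\zeta$.

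\end{document}
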